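\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{}[section]
\newenvironment{claimproof}{\noindent}{\hfill$\lozenge$\smallskip}
\newcommand{\defin}{\textbf}
\newcommand{\D}{\mathcal D}

\title{Prism-minors using two or three specified edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costalonga, Reid and Wu determined when a $3$-connected graph has a prism-minor using one specified edge. We solve this problem for every pair of edges. We also solve it for three edges, provided that no vertex of degree greater than three is incident with two of them; this covers all matchings of size three. As applications, we settle the problem for arbitrary triples of edges in cubic graphs and in $4$-connected graphs, and we reduce every remaining triple to the solved case.
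\end{abstract}
\maketitle

\section{Introduction}

A classical way to study a graph is to ask which small minors it has, and then whether those minors can be made to contain prescribed edges. We consider the second question for the \defin{prism} $\Pi$, which consists of two disjoint triangles and a perfect matching between them. The first question was answered by Dirac~\cite{Dirac} and Lov\'asz~\cite{Lovasz}.

Graphs are finite and simple, and disjoint means vertex-disjoint. Let $\D$ consist of the wheels, $K_5$, $K_5$ minus an edge, and the graphs obtained from $K_{3,n}$, for $n\ge3$, by adding any set of edges inside a class of size three.

\begin{theorem}[Dirac, Lov\'asz]\label{dirac}
For a $3$-connected graph $G$, the following are equivalent: $G$ has no two disjoint cycles; $G$ has no prism-minor; $G\in\D$.
\end{theorem}

A minor \defin{uses} a set $X$ of edges if no member of $X$ is deleted or contracted in forming it. Such minors are the subject of roundedness theory, which goes back to the theorems of Bixby~\cite{Bixby} and Seymour~\cite{Seymour} on $U_{2,4}$-minors using one or two elements. Oxley and Reid~\cite{OxleyReid} showed that the wheels of ranks three and four are the only non-trivial $3$-connected binary matroids that can always be made to use two given elements of a $3$-connected binary matroid having them as a minor. For the prism, a theorem of Reid~\cite{Reid} on $M(K_5\backslash e)$ settles, by duality, the case in which $X$ is a $3$-edge cut; see also~\cite{CZ}. The closest earlier result is the following, where $V(e)$ and $V(X)$ denote the sets of endvertices of $e$ and of the edges in $X$.

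\begin{theorem}[Costalonga, Reid and Wu~\cite{CRW}]\label{one}
Let $e$ be an edge of a $3$-connected graph $G$. Then $G$ has no prism-minor using $e$ if and only if $G\in\D$ or $G-V(e)$ is a forest.
\end{theorem}

In~\cite{CRW} the last condition is expressed through a $3$-vertex cut containing $V(e)$. We extend Theorem~\ref{one} to two and to three edges. Call $G$ a \defin{lantern} with \defin{hub} $p$, \defin{poles} $s,t$ and \defin{twins} $a,b$ if $G-p$ is a union of internally disjoint $(s,t)$-paths, two of which are $s,a,t$ and $s,b,t$. Our first main result treats all pairs.

\begin{theorem}\label{two}
Let $e$ and $f$ be distinct edges of a $3$-connected graph $G$. Then $G$ has no prism-minor using $\{e,f\}$ if and only if one of the following assertions holds:
\begin{enumerate}
\item[(a)] $G\in\D$;
\item[(b)] $G-V(e)$ or $G-V(f)$ is a forest;
\item[(c)] $e=ua$, $f=ub$, and $G$ is a lantern with hub $u$ and twins $a,b$; or
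\item[(d)] $e=ua$, $f=ub$, the graph $G-\{u,a,b\}$ is a forest, and each of its components $K$ satisfies one of the following:
\begin{enumerate}
\item[(d1)] $K$ has no two disjoint paths, possibly trivial, from $N(a)$ to $N(b)$;
\item[(d2)] $K$ is a path with no inner vertex adjacent to $a$ or $b$;
\item[(d3)] $K$ is a star and only its center is adjacent to $u$.
\end{enumerate}
\end{enumerate}
\end{theorem}

So two disjoint edges are used by a common prism-minor whenever each is used by some prism-minor. This fails for adjacent edges. For example, delete two adjacent edges from $K_6$ and let $u,a,b$ be the three vertices of degree five.

A set $X$ of edges is \defin{sparse} if every vertex incident with at least two edges of $X$ has degree three. Every matching is sparse. Our second main result is the following.

\begin{theorem}\label{three}
Let $X$ be a sparse set of three edges of a $3$-connected graph $G$. Then $G$ has no prism-minor using $X$ if and only if one of the following assertions holds:
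\begin{enumerate}
\item[(a)] $G\in\D$;
\item[(b)] for some $g\in X$, the other two members of $X$ are the first and last edges of a path $Q$ of $G-V(g)$, every edge of $Q$ is a cut-edge of $G-V(g)$, and every cycle of $G-V(g)$ contains an inner vertex of $Q$;
\item[(c)] for some set $S$ of three vertices, $G-S$ is a forest and $X$ is a matching joining $S$ to three isolated vertices of $G-S$; or
\item[(d)] $X=\{ua,ub,pq\}$ and $G$ is a lantern with hub $p$, poles $a,b$ and twins $u,q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cubic}
In a $3$-connected cubic graph other than $K_4$ and $K_{3,3}$, any three edges are used by a prism-minor.
\end{corollary}
\begin{proof}
Every set of edges is sparse, and (a) fails. In (b), an inner vertex of $Q$ on a cycle would have degree at least four, so $G-V(g)$ is a tree with at least three vertices. Such a tree sends at least five edges to $V(g)$, which is impossible. In (c), clearly $G\cong K_{3,3}$. In (d), the hub is adjacent to every other vertex except possibly the poles, so $G$ has six vertices and again $G\cong K_{3,3}$.
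\end{proof}

For $4$-connected graphs no hypothesis on $X$ is needed.

\begin{theorem}\label{four}
Let $X$ be a set of three edges of a $4$-connected graph $G$ with at least six vertices. Then $G$ has no prism-minor using $X$ if and only if
\begin{enumerate}
\item[(a)] $X$ is a triangle and $G-V(X)$ is a forest, or
\item[(b)] the edges of $X$ have a common endvertex and $G-V(X)$ has no edges.
\end{enumerate}
\end{theorem}

No amount of connectivity handles all sets of four edges, since a cubic minor cannot use four edges with a common endvertex. For non-sparse triples in graphs of connectivity three we do not obtain an explicit list of exceptions. We show instead, in Proposition~\ref{reduction}, that two elementary operations reduce every such triple to Theorem~\ref{three}.

The paper is organized as follows. Section~\ref{sec-lemmas} collects lemmas on disjoint cycles. Section~\ref{sec-two} proves Theorem~\ref{two} and, along the way, gives a short proof of Theorem~\ref{one} that does not need the structure theorem of~\cite{CRW}. Section~\ref{sec-k33} studies subdivisions of $K_{3,3}$. Section~\ref{sec-three} proves Theorem~\ref{three}, and Section~\ref{sec-general} treats arbitrary triples.

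\section{Lemmas}\label{sec-lemmas}

Throughout, $G$ is a $3$-connected graph. For a path $P$, we write $P[x,y]$ for the subpath between $x$ and $y$, and use a round bracket to omit an end. For a subgraph $W$ and a vertex $s$, we write $W+s$ for the subgraph induced by $V(W)\cup\{s\}$. A \defin{tripod} is a subdivision of $K_{1,3}$; it has a center, three legs and three feet.

An \defin{ear} of a subgraph $H$ is a path with distinct ends in $H$ and with no edge or inner vertex in $H$. A \defin{bridge} of $H$ is either an edge outside $H$ with both ends in $H$, or a component of $G-V(H)$ together with its edges to $H$. Its vertices in $H$ are its \defin{attachments}.

In a subdivision of a graph $J$, the \defin{branch vertices} and the \defin{segments} correspond to the vertices and the edges of $J$. The subdivision \defin{displays} $X$ if the edges of $X$ lie in distinct segments. In a $\Pi$-subdivision, the two cycles corresponding to triangles are the \defin{bases}, and the other three segments are the \defin{rungs}. As $\Pi$ is cubic, a graph has a prism-minor using $X$ if and only if some $\Pi$-subdivision in it displays $X$. We then call $X$ \defin{good}, and otherwise \defin{bad}. By Menger's Theorem, any two disjoint cycles of $G$ are the bases of a $\Pi$-subdivision.

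Let $C$ and $D$ be disjoint cycles. A subset of $V(C)$ is \defin{linked} if it is the set of ends in $C$ of a family of disjoint $(C,D)$-paths. The linked sets are the independent sets of a matroid~\cite{Perfect}, whose rank is at least three.

\begin{lemma}\label{linked}
Let $T$ be the set of neighbors of the component of $G-V(C)$ that contains $D$. Every linked set with at most two elements is contained in a linked triple. If $T_1,T_2\subseteq T$ are disjoint and nonempty and $|T-(T_1\cup T_2)|\le1$, then some linked triple meets both $T_1$ and $T_2$.
\end{lemma}
\begin{proof}
The first assertion is augmentation. The set $T$ consists of the non-loops of the matroid, so $T_1\cup T_2$ has rank at least two. Hence some element of $T_1$ is not parallel to some element of $T_2$, and this pair extends to a linked triple.
\end{proof}

Several of our proofs choose a cycle so as to maximize a component of its complement. This idea is due to Tutte~\cite{Tutte}.

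\begin{lemma}\label{separate}
Let $C$ and $D$ be disjoint cycles and let $e,f$ be distinct edges of $C$. Then some $\Pi$-subdivision with $D$ as a base displays $\{e,f\}$, and hence displays $\{e,f,g\}$ for every $g\in E(D)$.
\end{lemma}
\begin{proof}
Among the cycles through $e$ and $f$ that avoid $D$, choose $C$ to maximize the component $K$ of $G-V(C)$ containing $D$. Let $T=N(K)$, and let $A$ and $B$ be the two paths, possibly trivial, obtained from $C$ by deleting $e$ and $f$. If $T$ meets both $A$ and $B$, we are done by Lemma~\ref{linked}. So assume $T\subseteq V(A)$. Order $A$ from $e$ to $f$, and let $t,t'$ be the first and last vertices of $T$.

As $G-\{t,t'\}$ is connected, $C$ has an ear $P$ avoiding $K$ from some $\alpha\in A(t,t')$ to some $\beta\notin A[t,t']$. If $\beta\in A$, rerouting $A$ along $P$ omits $t$ or $t'$ and enlarges $K$. So $\beta\in B$. By Lemma~\ref{linked}, there is a linked triple $t_1<t_2<t_3$ with $t_1<\alpha<t_3$. By symmetry assume $t_2\le\alpha$. The cycle $C'$ of $C\cup P$ that contains $e$ and $P$ contains $t_1$ and $t_2$. Extend the linking path at $t_3$ along $C$, through $f$, to $\beta$. We obtain a $\Pi$-subdivision with bases $C'$ and $D$ and with $f$ in a rung.
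\end{proof}

A pair $(C,D)$ of disjoint cycles \defin{holds} an edge if the edge belongs to $C$ or $D$, or has one end in each. In the last case the edge is \defin{transversal}. The next lemma develops two arguments of~\cite{CRW}, on cycles through a vertex and on prism-minors using one edge.

\begin{lemma}\label{hold}
Let $C$ and $D$ be disjoint cycles and let $g=pq$ be an edge.
\begin{enumerate}
\item[(a)] Let each of $M\subseteq C$ and $M'\subseteq D$ be empty, a vertex or an edge. Then some pair $(C',D')$ with $M\subseteq C'$ and $M'\subseteq D'$ holds $g$.
\item[(b)] If $g$ is transversal and $G-V(g)$ is $2$-connected, then $C$ and $D$ are the bases of a $\Pi$-subdivision having $g$ as a rung.
\end{enumerate}
\end{lemma}
\begin{proof}
Given an ear of $C$ that avoids $D$, we may use it to replace one of the two arcs between its ends, keeping an arc that contains $M$. The same holds for $D$ and $M'$.

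If $p\notin C\cup D$, take three paths from $p$ to $C\cup D$ that meet only in $p$. Two of them form an ear of one of the cycles. So we may assume $p\in C$. If $q\in C\cup D$, then $g$ is held or is an ear of $C$. Otherwise take two paths in $G-p$ from $q$ to $(C\cup D)-p$ that meet only in $q$. Either one of them forms with $g$ an ear of $C$, or the two form an ear of $D$ through $q$. This proves (a). For (b), apply Menger's Theorem in $G-V(g)$.
\end{proof}

The following special case of Reid's theorem~\cite{Reid} is now immediate.

\begin{lemma}\label{triad}
If $G\notin\D$ and $u$ has degree three, then the set of edges at $u$ is good.
\end{lemma}
\begin{proof}
By Lemma~\ref{hold}(a), there are disjoint cycles $C,D$ with $u\in C$. Lemma~\ref{separate}, applied to the two edges of $C$ at $u$, makes $u$ a branch vertex.
\end{proof}

\begin{lemma}\label{tripod}
Let $g=xy$, let $F=G-V(g)$, and let $K$ be a component of $F-z$, where $z\in V(F)$. Then $N(K)=\{x,y,z\}$. Moreover:
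\begin{enumerate}
\item[(a)] Each edge $h$ of $F$ with an end in $K$ lies in a tripod with feet $x,y,z$ and all other vertices in $K$. If $z\notin V(h)$, we may choose it with $h$ outside the leg to $z$.
\item[(b)] If $Y$ is such a tripod and $D$ is a cycle of $F-V(K)$, then $Y$ and $g$ lie in a $\Pi$-subdivision with base $D$, in which $g$ and the legs of $Y$ lie in four distinct segments outside $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from $3$-connectivity. If $z\notin V(h)$, the $2$-connected graph $G-z$ has a cycle through $g$ and $h$. This gives an $(x,y)$-path through $h$ with interior in $K$, to which we join $z$ through $K$. If $z\in V(h)$, take any $(x,y)$-path through $K$ and join $z$ to its interior by a path starting with $h$. For (b), add three disjoint paths from $D$ to $\{x,y,z\}$; they avoid $K$.
\end{proof}

The last two lemmas of this section explain some of the exceptions.

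\begin{lemma}\label{rest}
If a $\Pi$-subdivision $H$ contains an edge $g$, then $H-V(g)$ is connected and contains a cycle.
\end{lemma}
\begin{proof}
Deleting two adjacent vertices from $\Pi$ leaves a connected graph with a cycle. So the same is true when we delete from $H$ the segment containing $g$, with its ends. Each vertex of that segment outside $V(g)$ is joined to what remains by a path of $H-V(g)$.
\end{proof}

\begin{lemma}\label{lantern}
Let $a,b$ be distinct vertices with $N(a)=N(b)=\{s,t,p\}$.
\begin{enumerate}
\item[(a)] If $W+s$ and $W+t$ are acyclic for every component $W$ of $G-\{s,t,p\}$, then $G$ is a lantern with hub $p$, poles $s,t$ and twins $a,b$.
\item[(b)] In such a lantern, no $\Pi$-subdivision contains both $pa$ and $pb$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), each $W$ is a tree with exactly one neighbor of $s$ and exactly one of $t$. Each leaf of $W$ is one of these neighbors, so $W$ is the interior of an $(s,t)$-path. In (b), the six branch vertices would have to be $s,t,p$ and the three neighbors of $p$ in the subdivision. Then $a,b,s,t,p$ would give a $K_{2,3}$-subgraph of $\Pi$, and there is none.
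\end{proof}

\section{Two edges}\label{sec-two}

Together with Lemma~\ref{rest}, the next lemma proves Theorem~\ref{one}, and also Theorem~\ref{two} for disjoint edges.

\begin{lemma}\label{disjoint}
Let $G\notin\D$ and let $X$ be a matching with one or two edges. If $G-V(h)$ has a cycle for each $h\in X$, then $X$ is good.
\end{lemma}
\begin{proof}
Suppose that $F=G-V(f)$ is not $2$-connected for some $f\in X$. Choose a cycle $D$ of $F$, containing the other edge $e$ of $X$ if this is possible, and let $L$ be the block of $F$ containing $D$. Choose a component $K$ of $F-V(L)$, containing an end of $e$ if $e$ exists and is not in $D$. As $K$ is a component of $F-z$ for some $z\in L$, Lemma~\ref{tripod} shows that $X$ is good.

So $G-V(h)$ is $2$-connected for each $h\in X$. Applying Lemma~\ref{hold}(a) once for each edge, we find a pair $(C,D)$ holding every edge of $X$. If at most one of them is transversal, then $X$ is good by Menger's Theorem, Lemma~\ref{separate} or Lemma~\ref{hold}(b).

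Suppose that $X=\{e,f\}$ and both edges are transversal. If $G-V(X)$ is connected, it contains a third rung. Otherwise each of its components is adjacent to all four vertices of $V(X)$, since $G-V(e)$ and $G-V(f)$ are $2$-connected. Two components then give disjoint cycles through $e$ and $f$, so $X$ is good.
\end{proof}

For the rest of this section, $e=ua$ and $f=ub$.

\begin{lemma}\label{forest}
If $G-\{u,a,b\}$ is a forest, then $\{e,f\}$ is bad if and only if Theorem~\ref{two}(d) holds.
\end{lemma}
\begin{proof}
For a component $K$, let $U,A,B$ be the sets of neighbors of $u,a,b$ in $K$. A \defin{pattern} in $K$ is a triple $(P,Q,R)$ of disjoint subtrees such that $Q$ is adjacent to $P$ and to $R$, the tree $R$ meets both $A$ and $B$, the tree $P$ meets $U$, and one of $P,Q$ meets $A$ while the other meets $B$.

\begin{claim}
The pair $\{e,f\}$ is good if and only if some component has a pattern.
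\end{claim}
\begin{claimproof}
Given a pattern in which, say, $P$ meets $A$ and $Q$ meets $B$, contract its three trees. We get a prism with triangles $uaP$ and $bQR$ that uses $e$ and $f$.

Conversely, let $H$ be a $\Pi$-subdivision displaying $\{e,f\}$. Every cycle meets $\{u,a,b\}$, so $e$ and $f$ are not in the same base. Label the branch vertices so that the bases are $ua_1a_2$ and $b_0b_1b_2$, and the rungs are $ub_0$, $a_1b_1$ and $a_2b_2$. By symmetry, $e$ lies in the segment $ua_1$ and $f$ in $ub_0$. The cycles $a_1a_2b_2b_1$ and $b_0b_1b_2$ force $a=a_1$ and $b=b_0$. The tree $H-\{u,a,b\}$ now splits into a pattern with $a_2\in P$, $b_2\in Q$ and $b_1\in R$.
\end{claimproof}

A pattern contains two disjoint $(A,B)$-paths, so (d1) excludes it. Under (d2), the tree $Q$ cannot meet $A\cup B$. Under (d3), $P$ contains the center, so $Q$ and $R$ are not adjacent.

Now suppose that $K$ has no pattern and fails (d1). Then some edge splits $K$ into trees $K_1$ and $K_2$, each meeting both $A$ and $B$. Every leaf of $K$ has at least two neighbors in $\{u,a,b\}$. If a leaf $\ell$, say in $K_1$, is not in $A\cap B$, then $(\ell,K_1-\ell,K_2)$ is a pattern. So all leaves are in $A\cap B$.

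Let $s\in U$, let $W$ be a component of $K-s$, and let $\ell\in W$ be a leaf of $K$. As $(K-V(W),W-\ell,\ell)$ is not a pattern, $W-\ell$ avoids $A\cup B$. In particular, $\ell$ is the only leaf of $K$ in $W$. So every non-leaf of $K$ other than $s$ has degree two in $K$ and lies outside $A\cup B$. If $|U|\ge2$, this gives (d2). If $U=\{s\}$, such a vertex would have degree two in $G$, so there is none and (d3) holds.
\end{proof}

We need the $3$-connected pieces of Tutte's decomposition~\cite{TutteBook}. To \defin{trim} a $2$-connected graph at a $2$-vertex cut $\{s,t\}$, delete one component of the graph minus $\{s,t\}$ and add the edge $st$ if it is absent. This preserves $2$-connectivity. A \defin{torso} of $\Gamma$ is a $3$-connected graph $R$ obtained from $\Gamma$ by zero or more trimmings. Each component of $\Gamma-V(R)$ has exactly two neighbors, and $R$ arises from $\Gamma[V(R)]$ by making each such pair adjacent.

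\begin{lemma}\label{cycle}
If $G-\{u,a,b\}$ has a cycle and $\{e,f\}$ is bad, then Theorem~\ref{two}(a) or (c) holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{separate}, no cycle through $e$ and $f$ is disjoint from another cycle. Hence $ab\notin E(G)$ and $G-\{u,a,b\}$ is connected. Let $\Gamma=(G-u)+ab$. Trim $\Gamma$ for as long as possible, always deleting a component that contains neither $a$ nor $b$. At each stage, the graph minus the edge $ab$ is $2$-connected and the graph minus $\{a,b\}$ is connected. So we end with a torso $R$, and no component of $\Gamma-V(R)$ has $\{a,b\}$ as its pair of neighbors.

For $c\in N(u)-\{a,b\}$, define $G_c$ as follows. Subdivide the edge $ab$ of $R$ by $u$. If $c$ lies in a component of $\Gamma-V(R)$ with neighbors $s,t$, also subdivide $st$ by $c$. Then add the edge $uc$. These operations preserve $3$-connectivity~\cite{BG}, and $G_c$ is a minor of $G$ using $\{e,f\}$. By Lemma~\ref{triad}, $G_c\in\D$.

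Suppose first that $R=\Gamma$. Then $c$ has degree at least four in $G_c$, and $G_c-\{u,a,b\}$ has a cycle. So $G_c$ has at least six vertices and is not obtained from $K_{3,n}$, as then $G_c-\{u,a,b\}$ would be a star. Thus $G_c$ is a wheel with hub $c$, and $c$ is the only vertex of degree at least four in $G-u$. Therefore $c$ is unique and $G=G_c\in\D$.

Otherwise let $W$ be any component of $\Gamma-V(R)$, with neighbors $s,t$. As $G$ is $3$-connected, $W$ contains a neighbor $c$ of $u$. In $G_c$, the vertices $u$ and $c$ are adjacent and have degree three, and the other two neighbors of each are non-adjacent. The only member of $\D$ with this property is $K_{3,3}$. So $R\cong K_4$ and $V(R)=\{a,b,s,t\}$. As $W$ was arbitrary, $N(a)=N(b)=\{s,t,u\}$. The cycles $u,a,t,b,u$ and $u,a,s,b,u$ contain $e$ and $f$, so each $W+s$ and each $W+t$ is acyclic. Lemma~\ref{lantern}(a) gives (c).
\end{proof}

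\begin{proof}[Proof of Theorem~\ref{two}]
Each of (a)--(d) makes $\{e,f\}$ bad, by Theorem~\ref{dirac} and Lemmas~\ref{rest}, \ref{lantern}(b) and~\ref{forest}. The converse follows from Lemmas~\ref{disjoint}, \ref{forest} and~\ref{cycle}.
\end{proof}

\section{Subdivisions of $K_{3,3}$}\label{sec-k33}

In a subdivision displaying $X$, a segment is \defin{marked} if it contains an edge of $X$. By $3$-connectivity, if a segment $\sigma$ of a $K_{3,3}$-subdivision has inner vertices, then some ear joins one of them to a vertex outside $\sigma$. We call such an ear an \defin{exit} of $\sigma$.

\begin{lemma}\label{exit}
Let $H$ be a $K_{3,3}$-subdivision displaying a bad set $X$ of three edges, and let $P$ be an exit of a segment $\sigma$, ending at $h\notin\sigma$. Then $h$ is a branch vertex. Moreover, let $r$ be either of the two branch vertices that are neither on $\sigma$ nor in the class of $h$. Then the segment $hr$ is marked, or both other segments at $r$ are marked.
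\end{lemma}
\begin{proof}
If $h$ is not a branch vertex, then $H\cup P$ is a subdivision of a cubic graph $J$ on eight vertices. Either $J$ is an $8$-cycle with its four long diagonals, or $J$ is $K_{3,3}$ with one vertex replaced by a triangle. At least six edges of $J$ have the property that deleting one leaves a $\Pi$-subdivision: the edges of the $8$-cycle in the first case, and the edges avoiding the triangle in the second. The resulting subdivision displays $X$ unless the deleted edge is marked or is the third edge at a vertex with two marked edges. The marked edges do not form a triangle, because $P$ is unmarked. So at most five edges are excluded, and $X$ is good, a contradiction.

Thus $h$ is a branch vertex. Removing the edges and inner vertices of the segment $hr$ from $H\cup P$ leaves a $\Pi$-subdivision, in which only the two other segments at $r$ are merged. The result follows.
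\end{proof}

\begin{lemma}\label{ears}
Let $H\cong K_{3,3}$ have disjoint ears, one joining vertices $s_1,s_2$ of one class and one joining vertices $c_1,c_2$ of the other. If $X\subseteq E(H)$ is bad, then $X$ meets both $\{s_1c_1,s_2c_2\}$ and $\{s_1c_2,s_2c_1\}$.
\end{lemma}
\begin{proof}
Adding the ears and deleting either pair gives a $\Pi$-subdivision in which each remaining edge of $H$ is a segment.
\end{proof}

A $K_{3,3}$-subdivision displaying $X$ is \defin{faithful} if disjoint edges of $X$ lie in disjoint segments.

\begin{lemma}\label{faithful}
Let $X$ be a sparse bad set of three edges, one of which is disjoint from the other two. If $G$ has a faithful $K_{3,3}$-subdivision $H$, then Theorem~\ref{three}(a), (c) or (d) holds.
\end{lemma}
\begin{proof}
{\it Case 1: $X$ is a matching.} No two marked segments meet. By Lemma~\ref{exit}, no faithful subdivision has a segment with an inner vertex. So $H\cong K_{3,3}$, and $X$ is a perfect matching of $H$.

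A component of $G-V(H)$ has at least three neighbors in $H$. If they meet both classes, then two of them are joined by an edge of $H$ outside $X$. Rerouting this edge through the component gives a faithful subdivision with an inner vertex, which is impossible. So each bridge of $H$ has all its attachments in one class. By Lemma~\ref{ears}, this is the same class $S$ for all bridges. The vertices of the other class are therefore isolated in $G-S$.

If $G-S$ has a cycle, join it to $S$ by three disjoint paths, and add a $6$-cycle of $H$ containing $X$. This $\Pi$-subdivision displays $X$. So $G-S$ is a forest and (c) holds.

\smallskip
{\it Case 2: $X=\{ua,ub,pq\}$, where $u$ has degree three.} Let the classes of $H$ be $\{u,q',m\}$ and $\{a',b',p'\}$, with marked segments $ua'$, $ub'$ and $p'q'$. No exit ends at $u$, and $u$ is the only branch vertex with two marked segments. So Lemma~\ref{exit} gives the following, for every faithful subdivision.

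\begin{claim}\label{only}
Only the segments $ma'$ and $mb'$ can have inner vertices, and all their exits end at $p'$.
\end{claim}

Hence $a'=a$ and $b'=b$, and we may assume $p'=p$ and $q'=q$. Also $N(u)=\{a,b,p\}$.

Suppose that a bridge $L$ of $H$ attaches to $q$. By~\ref{only}, it attaches to no inner vertex of a segment. It does not attach to $a$ or $b$, nor to both $m$ and $p$, since rerouting $qa$, $qb$ or $mp$ would contradict~\ref{only}. So $L$ is the edge $qm$. If $ma$ or $mb$ has an inner vertex, replace the edge $mp$ by an exit of that segment. In the resulting faithful subdivision, $mq$ is an exit ending at $q$, contrary to~\ref{only}. So $H\cong K_{3,3}$. Lemma~\ref{ears}, applied with the ear $qm$, shows that no ear joins two of $a,b,p$. Thus $qm$ is the only bridge and $G\in\D$.

We may therefore assume $N(q)=\{a,b,p\}$. Suppose that $W+a$ has a cycle $D$ for some component $W$ of $G-\{a,b,p\}$. Take three disjoint paths from $D$ to $\{a,b,p\}$ and extend one of them by $au$. With the base $u,b,q,p,u$, they give a $\Pi$-subdivision displaying $X$. So $W+a$ is acyclic, and so is $W+b$ by symmetry. Lemma~\ref{lantern}(a) gives (d).
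\end{proof}

\section{Three edges}\label{sec-three}

In this section we prove Theorem~\ref{three}, and (a)--(d) refer to its items.

\begin{lemma}\label{easy}
Each of (a)--(d) implies that $X$ is bad.
\end{lemma}
\begin{proof}
Suppose that a $\Pi$-subdivision $H$ displays $X$. Then (a) fails.

In (b), Lemma~\ref{rest} shows that $H-V(g)$ contains all of $Q$, and also a cycle. The cycle contains an inner vertex of $Q$ but no edge of $Q$. This vertex has degree at least four in $H$, which is impossible.

In (c), $H$ contains the three isolated vertices. It has a further vertex outside $S$, for otherwise it would be a subgraph of a member of $\D$. So $H-S$ is a forest with at least four components. Restoring a vertex of $S$ adds at most three edges, whence $|E(H)|-|V(H)|\le-4+3\cdot2=2$. But this difference is three.

In (d), $u$ is a branch vertex of $H$, so $H$ contains $pu$ and $pq$, contrary to Lemma~\ref{lantern}(b).
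\end{proof}

\begin{lemma}\label{connected}
If $G\notin\D$ and $X$ is a sparse set of three edges forming a connected subgraph, then $X$ is good.
\end{lemma}
\begin{proof}
If the edges have a common end, use Lemma~\ref{triad}. If $X$ is a triangle, only three edges leave $V(X)$. As $G\not\cong K_4$, the graph $G-V(X)$ then has a cycle, and $X$ is good by Menger's Theorem.

So let $X$ be a path whose inner vertices $b,c$ have degree three. It suffices to make both $b$ and $c$ branch vertices. By Lemma~\ref{hold}(a), some pair $(C,D)$ holds $bc$. If $bc$ is transversal, say with $b\in C$, take a linked triple containing $b$. The path at $b$ must be $bc$, and we are done.

Assume $bc\in E(C)$. Keeping $D$ fixed, choose $C$ through $bc$ to maximize the component $K$ of $G-V(C)$ containing $D$. Suppose $b\notin N(K)$. Traverse $C$ as a path from $b$ to $c$ avoiding the edge $bc$, and let $t$ be the first vertex of $N(K)$. As $G-\{t,c\}$ is connected, an ear avoiding $K$ joins $C[b,t)$ to $C(t,c)$. Rerouting along it enlarges $K$. So $b\in N(K)$, and similarly $c\in N(K)$.

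We are done if $\{b,c\}$ is linked, so assume it is not. Take disjoint $(C,D)$-paths $P_0,P_1,P_2$ with $b\in P_0$. Take a path from $c$ through $K$ to $(D\cup P_0\cup P_1\cup P_2)-V(C)$, and let $m$ be its end. Then $m\in P_0$, as $\{b,c\}$ is not linked. This path, $P_0[b,m]$ and $bc$ form one base. The other base consists of $P_1$, $P_2$, a subpath of $C-\{b,c\}$ and an arc of $D$ avoiding $P_0$. The rungs run from $b$ and $c$ along $C$, and from $m$ along $P_0$ and $D$.
\end{proof}

\begin{lemma}\label{cut}
Let $X=\{e,f,g\}$ be bad, with $g$ disjoint from $e$ and $f$. If $F=G-V(g)$ is not $2$-connected, then (b) holds.
\end{lemma}
\begin{proof}
Let $g=xy$. Suppose that $e$ lies in a $2$-connected block $L$ of $F$. If $f\notin L$, then $X$ is good by Lemma~\ref{tripod}. If $f\in L$, then $L$ has a cycle through $e$ and $f$. A component of $F-V(L)$ gives a cycle through $g$ disjoint from it, and $X$ is good by Lemma~\ref{separate}. So $e$, and likewise $f$, is a cut-edge of $F$.

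Let $Q=q_0,\dots,q_n$ be a path of $F$ with first edge $e$ and last edge $f$. The component of $F-e$ containing $q_0$ is adjacent to both $x$ and $y$. So is the component of $F-f$ containing $q_n$.

Suppose that $Q$ has an edge in a $2$-connected block $L$. Let $z$ and $z'$ be the first and last vertices of $Q$ in $L$, and let $K$ and $K'$ be the components of $F-V(L)$ containing $q_0$ and $q_n$. Take a cycle $D$ of $L$ through $z$ and $z'$. In $G-\{z,z'\}$, take a shortest path from $D-\{z,z'\}$ to $\{x,y\}$. It avoids $K\cup K'$, and we may assume that it ends at $y$. Add a $(z,x)$-path through $e$ with interior in $K$, a tripod through $f$ with feet $x,y,z'$ and other vertices in $K'$, and the edge $g$. The result displays $X$. So all edges of $Q$ are cut-edges of $F$.

Let $F_i$ be the component of $F-E(Q)$ containing $q_i$. Suppose that some $F_i$ has a cycle $D$ avoiding the inner vertices of $Q$. If $0<i<n$, take a cycle through $g$ and $Q$ whose other vertices lie in $F_0\cup F_n$, together with three disjoint paths from $D$ to $\{x,y,q_i\}$. This displays $X$. Otherwise assume $i=0$, and apply Lemma~\ref{tripod} with $z=q_0$, $K=F-V(F_0)$ and $h=f$. The leg to $q_0$ contains $e$ and not $f$, so again $X$ is good. Hence there is no such $D$, and (b) holds.
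\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Lemma~\ref{easy}, it remains to suppose that $X$ is bad while (a)--(d) all fail, and to reach a contradiction. By Lemma~\ref{connected}, we may write $X=\{e,f,g\}$ with $g=pq$ disjoint from $e$ and $f$. By Lemma~\ref{cut}, $G-V(h)$ is $2$-connected for each $h\in X$ that is disjoint from the other two. By Lemma~\ref{faithful}, there is no faithful $K_{3,3}$-subdivision.

\begin{claim}\label{unlinked}
There are no two disjoint cycles that each contain an edge of $X$.
\end{claim}
\begin{claimproof}
Suppose that there are. If $X$ is a matching, Lemma~\ref{hold}(a) gives such a pair that also holds the third edge. Then $X$ is good by Lemma~\ref{separate} or Lemma~\ref{hold}(b). Otherwise $e$ and $f$ meet at a vertex $u$ of degree three. One cycle contains $u$ and the other contains $g$. Apply Lemma~\ref{separate} to the two edges of the first cycle at $u$; the resulting subdivision displays $X$.
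\end{claimproof}

Let $C$ be a cycle of $G-V(g)$ through $e$ and $f$. Let $A$ and $B$ be the paths obtained from $C$ by deleting $e$ and $f$, both ordered from $e$ to $f$. If $e$ and $f$ meet at $u$, we take $B=u$. Let $K$ be the component of $G-V(C)$ containing $g$, and let $T=N(K)$; we also write $K$ for its bridge.

Choose $C$ to maximize $|V(K)|$. Subject to this, maximize the number of vertices outside $C$ that lie in $K$ or in bridges attaching to both $A$ and $B$. The first choice implies that every cycle of $G-V(K)$ through $e$ and $f$ contains $T$.

\begin{claim}\label{stable}
Every bridge of $C$ other than $K$ attaches to both $A$ and $B$.
\end{claim}
\begin{claimproof}
Call a bridge other than $K$ local if all its attachments are in $A$, and suppose that one exists. View $A$ as a real interval. The span of a local bridge is the open interval between its extreme attachments. Let $A(r,s)$ be a connected component of the union of the spans. As $\{r,s\}$ is not a vertex cut, some vertex $m\in A(r,s)$ is an attachment of a bridge that is not local. Reroute $A$ through a local bridge whose span contains $m$. If $m\in T$, then $K$ grows. Otherwise all vertices counted by the second choice are still counted, and so is $m$. Both outcomes contradict the choice of $C$. The argument for $B$ is the same.
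\end{claimproof}

By~\ref{unlinked}, $g$ is a cut-edge of $K$. Let $K_p$ and $K_q$ be the components of $K-g$ containing $p$ and $q$, and let $T_p$ and $T_q$ be their sets of neighbors in $C$. By $3$-connectivity, $|T_p|,|T_q|\ge2$ and $|T|\ge3$. A \defin{split} consists of disjoint pairs $\{p_1,p_2\}\subseteq T_p$ and $\{q_1,q_2\}\subseteq T_q$ that do not alternate around $C$.

\begin{claim}\label{split}
Every split lies entirely in $A$ or entirely in $B$.
\end{claim}
\begin{claimproof}
Add to $C$ a tripod through $K_p$ with feet $p_1,p_2,q$ and a tripod through $K_q$ with feet $q_1,q_2,p$. This is a $\Pi$-subdivision with $g$ in a rung. It displays $X$ if the split meets both $A$ and $B$.
\end{claimproof}

\begin{claim}\label{between}
If $\alpha\in A$ is an attachment of a bridge other than $K$, and $t\in T_p$ and $t'\in T_q$ lie in $A$, then $\alpha\in A[t,t']$.
\end{claim}
\begin{claimproof}
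By~\ref{stable}, an ear avoiding $K$ joins $\alpha$ to $B$. It forms with $C$ one cycle through $e$ and one through $f$. If $\alpha\notin A[t,t']$, one of these avoids a cycle through $g$ consisting of $A[t,t']$ and a route through $K$. This contradicts~\ref{unlinked}.
\end{claimproof}

We distinguish three cases.

\smallskip
{\it Case 1: $T$ avoids $A$ or $B$.} We may assume $T\subseteq V(A)$. The vertices of $B$ have degree at least three, so there is a bridge other than $K$. Let $\alpha\in A$ be any attachment of such a bridge, and let $P$ be an ear in it from $\alpha$ to some $\beta\in B$. Choose $t\in T_p-\{\alpha\}$; by symmetry, $t<\alpha$. By~\ref{between}, no vertex of $T_q$ precedes $\alpha$, and then no vertex of $T_p$ follows $\alpha$.

Suppose that $T_q$ has vertices $q_1,q_2$ with $\alpha<q_1<q_2$. Take a tripod through $K_q$ with feet $q_1,q_2,p$. Two of its legs and $A[q_1,q_2]$ form one base, and the cycle of $C\cup P$ through $e$ and $P$ is the other. The rungs are $A[\alpha,q_1]$, the arc of $C$ from $q_2$ through $f$ to $\beta$, and the third leg extended through $K_p$ to $t$. This displays $X$. Hence $T_q=\{\alpha,t'\}$ for some $t'>\alpha$, and symmetrically $T_p=\{t,\alpha\}$.

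So $\alpha$ is the middle vertex of $T$, and it is the only vertex of $A$ at which other bridges attach. Every vertex of $A$ is an attachment of some bridge, so $A=t,\alpha,t'$. Thus $G-\alpha$ is divided into three connected parts: $K_p+t$, $K_q+t'$ and the rest. Each part has a neighbor of $\alpha$. Any two parts are joined by exactly one edge, and these edges form $X$.

If all parts are trees, then the $2$-connected graph $G-\alpha$ is a cycle and $G$ is a wheel. So some part has a cycle $D$. Take three disjoint paths from $D$ to $\alpha$ and to the outer ends of the two edges of $X$ leaving this part. The other two parts, together with $\alpha$, contain a cycle through $\alpha$ and the third edge of $X$. Extend the two paths not ending at $\alpha$ to this cycle, each inside its own part. We obtain a $\Pi$-subdivision displaying $X$, a contradiction.

\smallskip
{\it Case 2: $T$ meets both $A$ and $B$, and $X$ is a matching.} Write $e=ab$ and $f=a'b'$, where $A$ runs from $a$ to $a'$ and $B$ from $b$ to $b'$.

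\begin{claim}\label{small}
We have $|T|\le4$. If $|T|=4$, then $T$ consists of a pair from $T_p$ and a pair from $T_q$ that alternate around $C$.
\end{claim}
\begin{claimproof}
First we show that there is no split. Otherwise, by~\ref{split} and symmetry, there is a split in $A$ and $T_p$ has a vertex $\beta\in B$. For $i=1,2$, the pairs $\{\beta,p_i\}$ and $\{q_1,q_2\}$ must alternate. So we may assume $q_1<p_1<p_2<q_2$. By~\ref{between}, $K$ is the only bridge, so $V(B)\subseteq T$. Now either two vertices of $B$ in $T_p$ form a split with $\{q_1,q_2\}$, or a vertex of $B$ in $T_q$ and $q_1$ form a split with $\{p_1,p_2\}$. Both contradict~\ref{split}.

If $|T|\ge4$, choose disjoint pairs from $T_p$ and $T_q$. They alternate. A fifth vertex of $T$, say in $T_p$, would lie on the same side of the pair from $T_q$ as one vertex of the pair from $T_p$, giving a split.
\end{claimproof}

Some bridge $L_1$ attaches to both $a$ and $b'$. Otherwise, distinct bridges at $a$ and $b'$ give ears from $a$ to $B-b'$ and from $b'$ to $A-a$, contrary to~\ref{unlinked}. Similarly, some bridge $L_2$ attaches to both $a'$ and $b$.

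We check that $T$ contains $\{a,b'\}$ or $\{a',b\}$. If not, then $L_1,L_2\ne K$. If $L_1\neq L_2$, these bridges give a cycle through $e$ and $f$ avoiding $K$ and the inner vertices of $A$ and $B$. If $L_1=L_2$, we can reroute either $A$ or $B$ entirely through this bridge. In both cases, the maximality of $K$ gives $T\subseteq\{a,a',b,b'\}$, and the assertion follows as $|T|\ge3$. By symmetry, assume $a,b'\in T$.

If $T=\{a,a',b,b'\}$, use the alternating pairs in~\ref{small} to add two tripods to $C$, as in~\ref{split}. This gives a faithful $K_{3,3}$-subdivision, a contradiction. Also $T$ is not a triple contained in $\{a,a',b,b'\}$, since it would be a $3$-vertex cut containing $V(e)$ or $V(f)$. So $T$ contains an inner vertex $t$ of $A$ or $B$. As $|T|\le4$, we have $L_2\ne K$.

The triple $\{a,b',t\}$ contains a vertex of $T_p$ and a different vertex of $T_q$, by~\ref{small} and since $|T_p|,|T_q|\ge2$. So it is the set of feet of a tripod through $K$ containing $g$. This tripod, the cycle $C$ and an $(a',b)$-ear in $L_2$ form a $\Pi$-subdivision displaying $X$, a contradiction.

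\smallskip
{\it Case 3: $e=ua$, $f=ub$ and $u\in T$.} As $u$ has degree three, we may assume $u\in T_p-T_q$. By~\ref{stable}, $K$ is the only bridge, so $T=V(C)$. If $a\notin T_q$, then $\{u,a\}$ and two vertices of $T_q$ contradict~\ref{split}. So $a\in T_q$, and similarly $b\in T_q$. Fix a tripod $Y$ through $K_q$ with feet $a,b,p$, and let $y$ be its center.

If $T_p$ contains an inner vertex $m$ of $A$, then $C$, $Y$ and a tripod through $K_p$ with feet $u,m,q$ form a faithful $K_{3,3}$-subdivision. So we may assume $a\in T_p$. By~\ref{split}, $T_q=\{a,b\}$. Hence $C$ is the triangle $uab$.

Suppose that $K$ has a cycle $D$. Take disjoint paths $P_u,P_a,P_b$ from $D$ to $u,a,b$, and let $H$ be the $\Pi$-subdivision they form with $C$ and $D$. As $X$ is bad, $g\notin H$, so $H-V(C)$ lies in $K_p$. Take a shortest path $P$ in $K_p$ from $p$ to $H-V(C)$, and let $m$ be its end. If $m\notin P_u$, we can redirect $P_a$ or $P_b$ through $P$, $g$ and $K_q$, and $X$ is good. If $m\in P_u$, let $d$ be the end of $P_a$ in $D$. Then $H\cup P\cup Y$ contains a faithful $K_{3,3}$-subdivision with classes $\{a,b,m\}$ and $\{u,y,d\}$, a contradiction.

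So $K$ is a tree. Let $u,k_1,\dots,k_n$ be the path from $u$ through $K$ to a leaf $k_n$ of $K$ lying in $K_q$. This path contains $g$. Every leaf of $K$ other than $k_1$ is adjacent to both $a$ and $b$. Thus each $k_i$ with $i<n$ \defin{reaches} $a$ or $b$, meaning that it is joined to that vertex by a path whose interior lies in $K-\{k_1,\dots,k_n\}$. If $k_i$ has a neighbor in $K-\{k_1,\dots,k_n\}$, it reaches both.

Suppose that $i<j<n$, and that $k_i$ reaches one of $a,b$, say $a$, while $k_j$ reaches the other. Then a $\Pi$-subdivision with bases $uak_i$ and $bk_jk_n$ displays $X$. So if $n\ge3$, all of $k_1,\dots,k_{n-1}$ reach the same single vertex. Then $K$ is a path and $G$ is a wheel. Hence $n=2$, $k_1=p$ and $k_2=q$. As $G\notin\D$, it has more than five vertices, so $K$ has a leaf $\ell\notin\{p,q\}$. Now $\{a,b,p\}$ and $\{u,q,\ell\}$ are the classes of a faithful $K_{3,3}$-subdivision. This contradiction finishes the proof.
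\end{proof}

\section{Arbitrary triples}\label{sec-general}

\begin{proof}[Proof of Theorem~\ref{four}]
A triangle $X$ is good if and only if it is a base of a $\Pi$-subdivision, that is, if and only if $G-V(X)$ has a cycle. A matching of size three is good by Theorem~\ref{three}: item (b) there makes $G-V(g)$ not $2$-connected, and the other items give a vertex of degree three.

Next suppose that $ua,ub\in X$. For $c\in N(u)-\{a,b\}$, let $G_c$ be obtained by deleting all edges at $u$ except $ua$, $ub$ and $uc$. Both $G_c-u$ and $G_c$ are $3$-connected. Inspecting $\D$, we see that $G_c\in\D$ if and only if $G-\{u,a,b,c\}$ has no edges. If $X=\{ua,ub,uc\}$, then $X$ is good in $G$ if and only if it is good in $G_c$, so the theorem follows from Lemma~\ref{triad}.

Let $X=\{ua,ub,pq\}$ be bad, with $p,q\notin\{u,a,b\}$. Apply Theorem~\ref{three} to $X$ in $G_c$. Item (b) fails because $G-\{u,p,q\}$ is connected, and (c) fails because $X$ is not a matching. In (d) the hub must be $c$. So in both (a) and (d), we have $c\in\{p,q\}$, and every vertex outside $\{u,a,b,c\}$ has degree three in $G_c$ and is therefore adjacent to $u$ in $G$. As $c$ was arbitrary, $V(G)=\{u,a,b,p,q\}$, a contradiction.

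Finally, suppose that $X=\{ab,bc,cd\}$ is a bad path. The graph $G-\{b,c\}$ is $2$-connected with at least four vertices, so it has a cycle $Z$ of length at least four through $a$ and $d$. In $G-\{a,d\}$, take disjoint paths from $b$ and $c$ to $Z-\{a,d\}$, ending at $\beta$ and $\gamma$ respectively. If $\{a,\beta\}$ and $\{d,\gamma\}$ do not alternate around $Z$, then $X$ is good. So $G$ has a $K_{3,3}$-subdivision $H$ with classes $\{a,c,\beta\}$ and $\{b,d,\gamma\}$, in which $ab$, $bc$ and $cd$ are segments.

Consider any such $H$. By Lemma~\ref{exit}, each exit either ends at $b$ and leaves $\beta d$ or $\beta\gamma$, or ends at $c$ and leaves $\gamma a$ or $\beta\gamma$. By $4$-connectivity, a segment with inner vertices has exits to two different vertices. So only $\beta\gamma$ can have inner vertices, and if it does, it has an exit to $b$. Replacing the segment $b\beta$ by this exit gives another such subdivision, in which the old $\beta$ is an inner vertex of a segment at $d$. This is impossible, so $H\cong K_{3,3}$.

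A component of $G-V(H)$ would have at least four neighbors in $H$, including both ends of one of $ad$, $b\beta$ and $c\gamma$. Rerouting that edge would create an inner vertex. So $V(G)=V(H)$. As $G$ has minimum degree at least four, $\beta$ has a neighbor $s\in\{a,c\}$ and $\gamma$ has a neighbor $t\in\{b,d\}$. But $X$ avoids $\{\beta t,s\gamma\}$, contrary to Lemma~\ref{ears}.
\end{proof}

We close with the reduction of the general problem. If $R$ is a torso of $\Gamma$, define the \defin{image} of an edge $h$ of $\Gamma$ as follows. If both ends of $h$ are in $R$, the image is $h$. Otherwise it is the edge of $R$ joining the two neighbors of the component of $\Gamma-V(R)$ that $h$ meets.

\begin{proposition}\label{reduction}
Let $X$ be a set of at most three edges of a $2$-connected graph $\Gamma$.
\begin{enumerate}
\item[(a)] $X$ is good if and only if, in some torso of $\Gamma$, the edges of $X$ have distinct images and these images form a good set.
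\item[(b)] Suppose that $\Gamma$ is $3$-connected and that a vertex $u$ of degree at least four meets two edges of $X$. Then $X$ is good if and only if it is good in one of the graphs obtained by deleting edges at $u$, none of them in $X$, until three remain. All these graphs are $2$-connected.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be a $\Pi$-subdivision displaying $X$. For any $2$-vertex cut $\{s,t\}$, the branch vertices outside the cut lie in one component. Trim a different component. If $H$ enters it, then $H$ does so in a single $(s,t)$-path contained in a segment, and $st\notin H$. Replace this path by $st$. Repeating, we reach a torso as required in (a).

Conversely, if $W$ is a component of $\Gamma-V(R)$ with neighbors $s,t$, then $2$-connectivity puts any given edge meeting $W$ on an $(s,t)$-path through $W$. So a subdivision displaying the images lifts to one displaying $X$.

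For (b), a $\Pi$-subdivision displaying $X$ contains exactly three edges at $u$, and $\Gamma-u$ is $2$-connected.
\end{proof}

Operation (a) does not increase the number of edges, and operation (b) decreases it. Alternating them therefore ends with sparse sets in $3$-connected graphs, to which Theorem~\ref{three} applies. In this way, the question whether three given edges of a $2$-connected graph are used by a prism-minor is always decided by the four exceptions of that theorem.

\begin{thebibliography}{99}

\bibitem{BG} D.~W. Barnette and B. Gr\"unbaum, On Steinitz's theorem concerning convex $3$-polytopes and on some properties of planar graphs, in: The Many Facets of Graph Theory, Lecture Notes in Math. 110, Springer, 1969, 27--40.

\bibitem{Bixby} R.~E. Bixby, $\ell$-matrices and a characterization of binary matroids, Discrete Math. 8 (1974), 139--145.

\bibitem{CRW} J.~P. Costalonga, T.~J. Reid and H. Wu, Rooted prism-minors and disjoint cycles containing a specified edge, Electron. J. Combin. 30(2) (2023), P2.38; arXiv:2101.04730.

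\bibitem{CZ} J.~P. Costalonga and X. Zhou, Triangle-roundedness in matroids, Discrete Math. 343 (2020), 111680.

\bibitem{Dirac} G.~A. Dirac, Some results concerning the structure of graphs, Canad. Math. Bull. 6 (1963), 183--210.

\bibitem{Lovasz} L. Lov\'asz, On graphs not containing independent circuits (in Hungarian), Mat. Lapok 16 (1965), 289--299.

\bibitem{OxleyReid} J.~G. Oxley and T.~J. Reid, The smallest rounded sets of binary matroids, European J. Combin. 11 (1990), 47--56.

\bibitem{Perfect} H. Perfect, Applications of Menger's graph theorem, J. Math. Anal. Appl. 22 (1968), 96--111.

\bibitem{Reid} T.~J. Reid, Triangles in $3$-connected matroids, Discrete Math. 90 (1991), 281--296.

\bibitem{Seymour} P.~D. Seymour, On minors of non-binary matroids, Combinatorica 1 (1981), 387--394.

\bibitem{Tutte} W.~T. Tutte, How to draw a graph, Proc. London Math. Soc. (3) 13 (1963), 743--767.

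\bibitem{TutteBook} W.~T. Tutte, Connectivity in Graphs, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
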